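\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\th{\widehat{\theta}}
\def\SW{\text{\it X:SW}}
\def\SE{\text{\it X:SE}}

\begin{document}

\title{Negative flypes and transverse nonsimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the four-parameter family of $4$-braids proposed by
Khandhawit and Ng consists of transversely nonsimple prime knots. We then
show that, on any number $n\geq 4$ of strands, every sufficiently long and
sufficiently twisted negative flype changes the transverse type of a knot,
unless it leaves the closed braid diagram unchanged.
\end{abstract}

\maketitle

\section{Introduction}

A closed braid $B$ determines a transverse link $T(B)$ in standard contact
$\R^3$. A knot type is \textit{transversely nonsimple} if it contains
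distinct transverse knots with the same self-linking number, and many of
the known examples come from a single move on braids. If $P$ and $Q$ are
words in $\sigma_2,\dots,\sigma_{n-1}$, then the $n$-braids
\begin{equation}
B = P\sigma_1^{m}Q\sigma_1^{-1}
\qquad\text{and}\qquad
B' = P\sigma_1^{-1}Q\sigma_1^{m}
\label{eq:flype}
\end{equation}
differ by a \textit{negative flype}. Their closures are isotopic and have
the same self-linking number. For $m=1$ the flype is an \textit{exchange
move}, which preserves transverse type \cite{BW}. Birman and Wrinkle
\cite{BW} conjectured that a knot is transversely nonsimple whenever one of
its minimal braid representatives admits a negative flype. Some
nondegeneracy is needed here, since $B$ and $B'$ may be conjugate.

Birman and Menasco \cite{BM2} confirmed this for a family of $3$-braids.
Further nonsimple knots were found with the invariant $\th$ in knot Floer
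homology \cite{OST,NOT}; the infinite prime families include two-bridge
knots \cite{OS,ENV} and Baldwin's generalization of the Etnyre--Honda cable
\cite{Bal}. Khandhawit and Ng \cite{KN} used $\th$ to distinguish the two
sides of a two-parameter family of flypes of $4$-braids. They conjectured
that the closure of
\begin{equation}
\sigma_3\sigma_2^{-2c-2}\sigma_3^{2a+2}\sigma_2\sigma_3^{-2d-1}
\sigma_1^{-1}\sigma_2\sigma_1^{2b+2}
\label{eq:KN}
\end{equation}
is transversely nonsimple for all $a,b,c,d\geq0$, their theorem being the
case $c=d=0$. Our first result proves this conjecture, within a family that
has arbitrarily many parameters.

\begin{theorem}
Let $V$ be any word, possibly empty, in the letters $\sigma_2^{-1}$ and
$\sigma_3$, and let $P=\sigma_3\sigma_2^{-2}V\sigma_2^{-1}\sigma_3\sigma_2$.
For every $m\geq2$, the $4$-braids
\[
P\sigma_1^{-1}\sigma_2\sigma_1^{m}
\qquad\text{and}\qquad
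P\sigma_1^{m}\sigma_2\sigma_1^{-1}
\]
represent distinct transverse links. When their closure is a knot, it is
prime and transversely nonsimple.
\label{thm:family}
\end{theorem}

\noindent
Since $\sigma_2^{-k}\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3^{-k}$, the
knots \eqref{eq:KN} are the case
$V=\sigma_2^{-2c}\sigma_3^{2a+1}\sigma_2^{-2d}$, $m=2b+2$.

One would like to know, beyond any one family, exactly when a negative
flype changes transverse type. By the \textit{symmetry group} of a knot $K$
we mean the group of isotopy classes of diffeomorphisms of $(S^3,K)$ that
preserve both orientations. The following criterion is a short deduction
from a deep theorem of Dynnikov and Shastin \cite{DS}; see \cite{Dyn,DP}
for related applications of their method to transverse knots.

\begin{theorem}
Suppose that the braids \eqref{eq:flype} close to a knot with trivial
symmetry group. Then $T(B)$ and $T(B')$ are transversely isotopic if and
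only if $B$ and $B'$ are related by conjugations and exchange moves.
\label{thm:criterion}
\end{theorem}

Our main result uses this criterion to answer the question, with no
hypothesis on symmetries, for all flypes that are long and highly twisted.
A \textit{syllable} of \textit{index} $i$ is a power $\sigma_i^e$. Write
$P$ and $Q$ as products of syllables, and call their two sequences of
indices the \textit{pattern} of the flype. The pattern is \textit{reduced}
if, in the cyclic word $B$, consecutive syllables of index $i$ are always
separated by a syllable of index $i\pm1$. A \textit{block} is a word whose
indices contain $2,3,\dots,n-1,\dots,3,2$ as a subsequence. The pattern is
\textit{long} if each of $P$ and $Q$ is a concatenation of six blocks.

\begin{theorem}
Fix $n\geq4$ and a long reduced pattern. There is a constant $C$ with the
following property. Suppose that $m$ and all exponents in $P$ and $Q$ have
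absolute value at least $C$, and that the braids \eqref{eq:flype} close to
a knot $K$. Then $K$ is hyperbolic, and the following are equivalent:
\begin{enumerate}
\item[(i)] $T(B)$ and $T(B')$ are transversely isotopic;
\item[(ii)] $B$ and $B'$ are conjugate;
\item[(iii)] the closed braid diagrams of $B$ and $B'$ are isotopic in the
annulus.
\end{enumerate}
In particular, $K$ is transversely nonsimple whenever the sequences of
exponents of $\sigma_2$ in $P$ and in $Q$ are different.
\label{thm:generic}
\end{theorem}

Every flype has a long reduced pattern if zero exponents are allowed, so
Theorem~\ref{thm:generic} says that almost every negative flype of a knot
changes its transverse type. As far as we know, this was previously
established only for special families. The signs of the exponents are
arbitrary, and the vanishing of $\th$ cannot give such a result: both
invariants vanish if $m<0$, and neither does if all exponents are positive.

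We do not settle every flype. The constant $C$ depends on the pattern and
is not effective. For short or lightly twisted flypes,
Theorem~\ref{thm:criterion} leaves a problem about exchange moves, and its
hypothesis on symmetries cannot be removed (Section~\ref{ssec:grid}).

Section~\ref{sec:background} collects the results we use and proves
Theorem~\ref{thm:criterion}. Theorems~\ref{thm:family}
and~\ref{thm:generic} are proved, independently of each other, in
Sections~\ref{sec:family} and~\ref{sec:generic}.

\section{Transverse Invariants and Exchange Moves}
\label{sec:background}

\subsection{The invariant $\th$}

Write $\th(B)$ for the invariant of $T(B)$ defined in \cite{OST}. Whether
it vanishes depends only on the transverse type. We need five facts.

\begin{enumerate}
\item[(T1)] If $\th(B)\neq0$, then $\th$ remains nonzero after inserting a
letter $\sigma_i$ in $B$ or deleting a letter $\sigma_i^{-1}$
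\cite[Theorem 1.1]{Bal}.
\item[(T2)] For $a,b\geq0$ and $c=d=0$, the braid \eqref{eq:KN} has
$\th=0$ \cite[Section 3]{KN}.
\item[(T3)] For $k>0$, the braid
$\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1(\sigma_2\sigma_3)^{-k}$ has
$\th\neq0$. These are the model braids of Plamenevskaya
\cite[Section 5]{Pla}. Each is a closed $3$-braid together with its axis,
so this is also a case of \cite[Theorem 1.1]{TN}.
\item[(T4)] A $3$-braid has $\th=0$ if and only if it is conjugate to a
word containing $\sigma_1^{-1}$ but not $\sigma_1$ \cite{Pla}.
\item[(T5)] A connected sum of transverse knots has $\th\neq0$ if and only
if both summands do \cite{Ver}.
\end{enumerate}

\subsection{Grid diagrams and exchange moves}
\label{ssec:grid}

We use the conventions of \cite{KN}. A grid diagram $G$ determines a
Legendrian knot $L(G)$ and an upward braid $B(G)$. Every braid arises in
this way, and the positive transverse pushoff of $L(G)$ is $T(B(G))$. Let
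$\overline{G}$ be the reflection of $G$ in a vertical line, so that
$B(\overline{G})$ is conjugate to the mirror image of $B(G)$.

Translations, commutations, and stabilizations of types \SW\ and \SE\ alter
$B(G)$ only by conjugations and exchange moves \cite{NT}. An \SW\
stabilization negatively stabilizes $L(G)$, while an \SE\ stabilization
preserves it. Reflection interchanges these two types.

The theorem of Dynnikov and Shastin \cite[Theorem 4.2]{DS} is as follows.
Let $G$ and $G'$ represent a knot with trivial symmetry group. If $L(G)$ is
Legendrian isotopic to $L(G')$, and $L(\overline{G})$ to
$L(\overline{G'})$, then $G$ and $G'$ are related by translations and
commutations.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Conjugations and exchange moves preserve transverse type \cite{BW}.
Conversely, suppose that $T(B)$ and $T(B')$ are transversely isotopic, and
choose $G,G'$ with $B(G)=B$ and $B(G')=B'$. By \cite{EFM}, $L(G)$ and
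$L(G')$ become Legendrian isotopic after negative stabilizations. Realize
these by \SW\ stabilizations, which do not affect $L(\overline{G})$ or
$L(\overline{G'})$.

The mirror images of $B$ and $B'$ differ by a positive flype. This is a
composition of conjugations, a positive stabilization, and a positive
destabilization (see \cite{BM2,LNS}), so the mirror images are transversely
isotopic. Hence \SE\ stabilizations of $G$ and $G'$ make $L(\overline{G})$
and $L(\overline{G'})$ Legendrian isotopic, without affecting $L(G)$ or
$L(G')$. The resulting grid diagrams are related by translations and
commutations. Every move we have used changes the braid only by
conjugations and exchange moves.
\end{proof}

To see that a hypothesis on symmetries is needed, consider
$\sigma_2^2\sigma_1^{-2}\sigma_2\sigma_1^{-1}$ and
$\sigma_2^2\sigma_1^{-1}\sigma_2\sigma_1^{-2}$. They differ by a negative
flype in $\sigma_1$. Up to conjugation they also differ by a positive flype
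in $\sigma_2$ (cf.\ \cite{KL}), so they are transversely isotopic. They are
not conjugate, because their images in $\mathit{SL}_2(\Z)$ are cyclically
distinct positive words in the two elementary matrices. Finally, exchange
moves on $3$-braids preserve conjugacy classes.

\section{Proof of Theorem~\ref{thm:family}}
\label{sec:family}

Let $B_1=P\sigma_1^{-1}\sigma_2\sigma_1^m$ and
$B_2=P\sigma_1^m\sigma_2\sigma_1^{-1}$.

\begin{proposition}
We have $\th(B_1)=0$ and $\th(B_2)\neq0$.
\label{prop:theta}
\end{proposition}

\begin{proof}
In $B_1$, delete every $\sigma_2^{-1}$ from $V$, insert letters $\sigma_3$
until $V$ is an odd positive power of $\sigma_3$, and raise $m$ to an even
number. The result is one of the braids in (T2). By (T1), $\th(B_1)=0$.

In $B_2$, delete every $\sigma_3$ from $V$ and lower $m$ to $2$. For some
$k\geq3$ we obtain
$\sigma_3\sigma_2^{-k}\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_1^{-1}$,
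which is conjugate to
\[
(\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3)\,\sigma_1^{-1}\sigma_2^{-k}.
\]
Conjugation by the half twist turns this into
$(\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1)\,\sigma_3^{-1}\sigma_2^{-k}$,
which comes from the braid in (T3) by deleting all letters $\sigma_3^{-1}$
except the first. Two applications of (T1) give $\th(B_2)\neq0$.
\end{proof}

Primeness turns out to follow from Proposition~\ref{prop:theta}.

\begin{proposition}
If two $4$-braids have the same exponent sum and close to the same
composite knot, then $\th$ vanishes for both or for neither.
\label{prop:prime}
\end{proposition}

\begin{proof}
We first note the same conclusion for two $3$-braids with the same exponent
sum that close to the same knot, composite or not. By the classification of
closed $3$-braids \cite{BM3}, they are conjugate, or one is conjugate to
the other read backwards. The condition in (T4) is unchanged by reading
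backwards.

By the composite braid theorem \cite{BM4}, conjugations and exchange moves
take our two $4$-braids to $\sigma_1^p\gamma$ and $\sigma_1^{p'}\gamma'$,
where $|p|,|p'|\geq3$ and $\gamma,\gamma'$ are $3$-braids in
$\sigma_2,\sigma_3$. These represent transverse connected sums. If $p=p'$,
then $\gamma$ and $\gamma'$ have the same exponent sum and, by uniqueness
of prime decomposition, the same closure. The claim follows from (T5) and
the previous paragraph.

If $p\neq p'$, then the $(2,p')$ torus knot is a summand of the closure of
$\gamma$. By \cite{BM3,BM4}, $\gamma$ is conjugate to
$\sigma_2^{p'}\sigma_3^r$ for some odd $r$. Likewise $\gamma'$ is conjugate
to $\sigma_2^p\sigma_3^{r'}$, and comparing exponent sums gives $r=r'$.
Both transverse knots are then sums of the same three closed $2$-braids,
and (T5) applies again.
\end{proof}

Proposition~\ref{prop:theta} shows that $T(B_1)$ and $T(B_2)$ are distinct.
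If they are knots, then they are not composite by
Proposition~\ref{prop:prime}, and they are knotted because the unknot is
transversely simple \cite{Eli}. This proves Theorem~\ref{thm:family}.

\section{Proof of Theorem~\ref{thm:generic}}
\label{sec:generic}

We will show that $B$ admits no exchange move, that $K$ has trivial
symmetry group unless (iii) holds, and that $B$ and $B'$ are not conjugate
when this group is trivial.

\subsection{Absence of exchange moves}

The argument here is a ping-pong with annular projections, of the kind used
in \cite{BBF,CLM}. The braid group acts on isotopy classes of essential
curves and of \textit{arcs} in the $n$-punctured disk $D$, where an arc
joins $\partial D$ to a puncture and its endpoint may slide along
$\partial D$. Let $\gamma_i$ be the round curve enclosing punctures $i$ and
$i+1$, and let $\eta_i$ be the vertical arc from the top of $D$ to puncture
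$i$.

If curves or arcs $x,y$ both cross a curve $c$, let $d_c(x,y)$ be the
diameter of the union of their projections to the annular complex of $c$
\cite{MM}. This is invariant under the braid group and satisfies the
triangle inequality. There is a constant $M=M(n)>0$ such that:
\begin{enumerate}
\item[(A1)] $d_c(x,y)\leq M$ if $x$ and $y$ are disjoint or equal, and
$d_{\gamma_i}(\eta_i,\sigma_i^e\eta_i)\geq|e|/2-M$ \cite{MM};
\item[(A2)] if $c'$ crosses $c$ and $d_c(x,c')>M$, then $x$ crosses $c'$
and $d_{c'}(x,c)\leq M$ \cite{Beh};
\item[(A3)] for fixed $x,y$, only finitely many $c$ have $d_c(x,y)>M$
\cite{MM,BBF}.
\end{enumerate}
The statements for arcs follow from those for curves, on replacing an arc
$x$ by the essential boundary of a neighborhood of $x\cup\partial D$. We
enlarge $M$ so that it also bounds the finitely many numbers
$d_{\gamma_i}(\eta_i,\gamma_{i\pm1})$ and
$d_{\gamma_2}(\eta_2,\sigma_1^{\pm1}\gamma_2)$.

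\begin{proposition}
If $C\geq22M$, then no conjugate of $B$ admits an exchange move.
\label{prop:exchange}
\end{proposition}

\begin{proof}
Number the syllables of the word $\cdots BBB\cdots$ by $j\in\Z$, and let
$N$ be the period. Let $\sigma_{i(j)}^{e(j)}$ be syllable $j$. Define
$g_0=1$ and $g_j=g_{j-1}\sigma_{i(j)}^{e(j)}$, and put
\[
c_j=g_{j-1}\gamma_{i(j)}=g_j\gamma_{i(j)},
\qquad\text{so that}\qquad c_{j+N}=Bc_j.
\]
Call every syllable \textit{big} except the copies of the flyped crossing
$\sigma_1^{-1}$. Let $\prec$ be the partial order generated by setting
$j\prec l$ whenever $j<l$ and $|i(j)-i(l)|\leq1$. If a whole block lies
between $j$ and $l$, with $j<l$, then $j\prec l$.

\smallskip
\textit{Step 1. If $j\prec k\prec l$ are big, then $c_j$ and $c_l$ cross
$c_k$, and $d_{c_k}(c_j,c_l)\geq6M$.}

Call big syllables $k\prec l$ \textit{neighbors} if no big syllable lies
between them in the order $\prec$. Since the pattern is reduced, there are
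two possibilities. Either nothing lies between them and $|i(k)-i(l)|=1$, or
exactly one crossing $\sigma_1^{-1}$ does and $i(k)=i(l)=2$. Put $s=1$ in
the first case and $s=\sigma_1^{-1}$ in the second.

By commuting distant syllables, write the subword strictly between $k$ and
$l$ as $w'sw''$, where $w'$ consists of the syllables not above $k$, and
$w''$ of those above $k$ but not below $l$. Indices in $w'$ differ from
$i(k)$ by at least $2$, so $w'$ fixes $\gamma_{i(k)}$ and $\eta_{i(k)}$.
Similarly $w''$ fixes $\gamma_{i(l)}$ and $\eta_{i(l)}$. It follows that
$c_k$ crosses $c_l$, and that
\[
d_{c_k}(g_k\eta_{i(k)},c_l)\leq M,
\qquad
d_{c_l}(c_k,g_{l-1}\eta_{i(l)})\leq M.
\]
By (A1), successive neighbors $j\prec k\prec l$ therefore satisfy
$d_{c_k}(c_j,c_l)\geq C/2-3M\geq8M$.

Now let $a_0,a_1,\dots$ be the curves of a chain of successive neighbors.
We claim that $a_0$ crosses $a_r$ and $d_{a_r}(a_0,a_{r-1})\leq M$ for all
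$r\geq1$. This is clear for $r=1$. If it holds for $r$, then
$d_{a_r}(a_0,a_{r+1})\geq7M$, and (A2) gives it for $r+1$. The same
argument applies to descending chains. Refining $j\prec k\prec l$ to a
chain of neighbors gives $d_{c_k}(c_j,c_l)\geq8M-2M$.

\smallskip
For an arc $x$, let $Z(x)$ be the set of big $j$ such that $x$ is disjoint
from $c_j$. By Step~1 and (A1), this set is \textit{convex}: if
$j\prec k\prec l$ are big and $j,l\in Z(x)$, then $k\in Z(x)$.

\smallskip
\textit{Step 2. For no two arcs $x,y$ does $Z(x)\cup Z(y)$ contain every
big syllable modulo $N$.}

Suppose that $Z(x)$ contains a whole block, say in a copy of $P$. A
generator $\sigma_i$ fixes every arc disjoint from $\gamma_i$. Passing
through the block one syllable at a time, we see that $g_j^{-1}x$ is
constant there and is disjoint from $\gamma_2,\dots,\gamma_{n-1}$. Hence
$x=g_j\eta_1$ throughout this copy of $P$. At one end of the copy is a
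syllable $\sigma_1^m$, whose curve encloses the endpoint of $x$. At the
other end is $\sigma_1^{-1}$, and the curve of the nearest syllable of
index $2$ beyond it also encloses the endpoint of $x$. Neither of these two
big syllables lies in $Z(x)$. By convexity, $Z(x)$ reaches no further than
the nearest block in each adjacent copy of $Q$. So $Z(x)$ contains no
$\sigma_1^m$ and meets at most two blocks of $Q$. The same holds with $P$
and $Q$ interchanged.

Suppose instead that $Z(x)$ contains no whole block. Then no two of its
elements are separated by three whole blocks, since convexity would put the
middle block in $Z(x)$. So $Z(x)$ meets at most four blocks, and if it
contains a $\sigma_1^m$, then it meets at most three blocks on either side.

Thus, if $Z(x)$ contains a $\sigma_1^m$, then modulo $N$ it misses three
blocks of $P$ and three blocks of $Q$. In neither of the two cases above
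can $Z(y)$ meet all six.

\smallskip
\textit{Step 3. Let $x_t$, $t\in\Z$, be arcs with $x_t$ disjoint from
$x_{t+1}$ and $x_{t+2}=Bx_t$. Then every big $j$ lies in some $Z(x_t)$.}

Suppose not, and put $a_k=c_{j+kN}$. By periodicity, every $x_t$ crosses
every $a_k$. Let
\[
u_t=d_{a_0}(x_t,a_{-1}),\qquad v_t=d_{a_0}(x_t,a_1).
\]
Then $u_t+v_t\geq6M$ by Step~1, and each of $u_t,v_t$ changes by at most
$M$ when $t$ changes by $1$. If $u_t>M$, then $d_{a_{-1}}(x_t,a_0)\leq M$
by (A2). Applying $B$ gives $v_{t+2}\leq M$, and so $v_t\leq3M$.

Hence, for each $t$, either $u_t\leq M$ or $v_t\leq3M$. These alternatives
cannot occur at consecutive values of $t$, since that would give
$u_t+v_t\leq5M$. So one of them holds for all $t$. In the first case,
$d_{a_k}(x_0,a_{k-1})\leq M$ for all $k$, and Step~1 gives
$d_{a_k}(x_0,a_0)\geq5M$ for all $k<0$. In the second case we similarly get
$d_{a_k}(x_0,a_0)\geq3M$ for all $k>0$. The curves $a_k$ cross one another
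and so are distinct, which contradicts (A3).

\smallskip
Finally, suppose that $B$ is conjugate to
$P_1\sigma_1^{\epsilon}Q_1\sigma_1^{-\epsilon}$, where $\epsilon=\pm1$ and
$P_1,Q_1$ do not involve $\sigma_1$. The factors $P_1$ and
$\sigma_1^{\epsilon}Q_1\sigma_1^{-\epsilon}$ fix the disjoint arcs $\eta_1$
and $\sigma_1^\epsilon\eta_1$, respectively. So $B=\beta_1\beta_0$, where
$\beta_0,\beta_1$ fix disjoint arcs $x_0,x_1$. The arc
$Bx_0=\beta_1x_0$ is disjoint from $\beta_1x_1=x_1$. Thus $x_0,x_1$ extend
to a sequence as in Step~3, contradicting Step~2.
\end{proof}

\subsection{A right-angled polyhedron}

Draw the closed braid $B$ on a sphere $S^2\subset S^3$. The braid axis
passes through an inner face $f_0$ and an outer face $f_\infty$. The
syllables $\sigma_1^m$ and $\sigma_1^{-1}$ surround $f_0$ and form a
rational tangle, and the flype is supported in a ball around this tangle.
Collapse the tangle to a vertex $F$, and collapse each syllable of $P$ and
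$Q$ to a vertex. The result is a $4$-valent graph $\Gamma\subset S^2$ with
directed edges. It depends only on the pattern, and is the same for $B$ and
$B'$.

For $1\leq i\leq n-1$, the faces of $\Gamma$ in \textit{column} $i$ lie
between consecutive syllables of index $i$. We identify them with intervals
on the circle along which the cyclic word is written. Column $1$ has two
faces $f_P$ and $f_Q$. We regard $f_\infty$ as the only face in column $n$
and identify it with the whole circle. Edges of $\Gamma$ correspond to
components of the intersection of two faces in adjacent columns.

\begin{proposition}
The graph $\Gamma$ is the $1$-skeleton of an ideal right-angled hyperbolic
polyhedron.
\end{proposition}

\begin{proof}
By Andreev's theorem \cite{And,Riv}, it is enough to check two conditions:
no two faces share two edges, and every cycle of four distinct faces, each
sharing an edge with the next, surrounds a vertex.

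An interval in one of the columns $2,\dots,n-1$ contains no whole block. It
therefore contains at most one of the five points that cut $P$ into blocks,
and likewise for $Q$. Consequently:
\begin{itemize}
\item[$(*)$] four or fewer faces, not including $f_\infty$ and not
including both $f_P$ and $f_Q$, cannot cover the circle.
\end{itemize}
Two intervals meeting in two components cover the circle, so the first
condition holds.

If a cycle of four faces uses only two columns, then it has two disjoint
intervals in each, and these must cover the circle. By $(*)$ it contains
$f_P$ and $f_Q$. Its other faces are then the two faces in column $2$ that
meet both, so it surrounds $F$.

Otherwise the cycle has two faces $f,f'$ in some column $i$ and faces
$f_\pm$ in columns $i\pm1$. By $(*)$, these faces, omitting $f_\infty$ if
it occurs, miss a point of the circle. Hence $f_-$ and $f_+$ contain the
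same gap between $f$ and $f'$. This gap has no syllable of index $i\pm1$.
Since the pattern is reduced, it has only one syllable of index $i$, and
the cycle surrounds the corresponding vertex.
\end{proof}

Doubling the polyhedron gives a finite-volume hyperbolic orbifold $O_0$. It
is $S^3$ minus the vertices of $\Gamma$, with cone angle $\pi$ along the
edges, and it has a cusp with cross-section $S^2(2,2,2,2)$ at each vertex.
Its group $\pi_1(O_0)$ is the orientation-preserving subgroup of the
right-angled Coxeter group $W$ generated by the reflections $r_f$ in the
faces.

Let $O$ be the orbifold $S^3$ with cone angle $\pi$ along $K$. It is
obtained from $O_0$ by filling every cusp with a rational tangle, and the
filling slopes leave every finite set as $C\to\infty$. The hyperbolic Dehn
surgery theorem for orbifolds \cite{DM} gives the following.
\begin{enumerate}
\item[(D1)] For large $C$, the orbifold $O$ is hyperbolic. The core arcs of
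the fillings are geodesics, and are so short that every isometry of $O$
permutes them.
\item[(D2)] Along any sequence of fillings with $C\to\infty$, the
holonomies $\rho_k$ of $\pi_1(O_0)$ converge to the complete holonomy
$\rho$, and their images converge geometrically to the image of $\rho$.
\end{enumerate}

\subsection{Symmetry and conjugacy}

Controlling symmetries by means of short geodesics is a method of Kojima
\cite{Koj}.

\begin{proposition}
For large $C$, the knot $K$ is hyperbolic. If its symmetry group is
nontrivial, then \textup{(iii)} holds.
\label{prop:symmetry}
\end{proposition}

\begin{proof}
The double branched cover $\Sigma$ of $K$ is hyperbolic by (D1), and the
covering involution $\tau$ is an isometry fixing a simple closed geodesic
$\widetilde{K}$. The complement of $\widetilde{K}$ is hyperbolic
\cite{Koj}, and hence so is the complement of $K$.

A nontrivial symmetry of $K$ is therefore represented by a diffeomorphism
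of finite order, whose lifts generate a finite group acting on $\Sigma$. By
a theorem of Borel \cite{CR}, a finite group acting effectively on a closed
aspherical manifold with centerless fundamental group injects into the
outer automorphism group. So, by Mostow rigidity, a lift is homotopic to an
isometry that commutes with $\tau$ and is neither $1$ nor $\tau$. This
isometry preserves the oriented homotopy class of $\widetilde{K}$. It
descends to an isometry $\phi\neq1$ of $O$ preserving the orientations of
$S^3$ and $K$.

By (D1), $\phi$ induces an automorphism of the directed graph $\Gamma$. If
this automorphism were trivial, then $\phi$ would fix $K$ and the core arcs
pointwise, and so would be the identity. Since $\Gamma$ is the $1$-skeleton
of a polyhedron, the automorphism extends to $S^2$ and permutes the faces.

The only faces bounded by directed cycles are $f_P$, $f_Q$, and $f_\infty$.
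The first two meet exactly at $F$, and $f_\infty$ is disjoint from both
because $n\geq4$. So the automorphism fixes $F$ and $f_\infty$. If it
preserved $f_P$, it would fix the boundary of $f_P$ pointwise and be
trivial. Thus it interchanges $f_P$ and $f_Q$. These faces lie on the same
side of their directed boundaries, so the automorphism preserves the
orientation of $S^2$. By uniqueness of the polyhedron, it is induced by a
rotation, which doubles to an isometry $\psi$ of $O_0$.

On the other hand, $\phi$ restricts to a diffeomorphism of $O_0$ that
carries filling slopes to filling slopes. By Mostow--Prasad rigidity, this
is homotopic to an isometry $\psi'$. The isometry $\psi^{-1}\psi'$
preserves orientation and fixes all four cone points of a cusp
cross-section, so it is the identity. Hence $\psi$ respects the filling
slopes, and takes each syllable of $P$ or $Q$ to a syllable with the same
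exponent. Near $F$ it is a half turn of the plane, which interchanges the
positions of $\sigma_1^m$ and $\sigma_1^{-1}$. It therefore carries the
diagram of $B$ to that of $B'$, preserving the inner and outer faces. This
is (iii).
\end{proof}

\begin{proposition}
For large $C$, if $K$ has trivial symmetry group, then $B$ and $B'$ are not
conjugate.
\label{prop:conjugacy}
\end{proposition}

\begin{proof}
Let $[f,f']$ be the loop that descends from above $S^2$ through a face $f$
and returns through a face $f'$. For faces of $\Gamma$, it represents
$r_fr_{f'}\in\pi_1(O_0)$. The braid axis is $[f_\infty,f_0]$.

Let $h,h'$ be the two faces in column $2$ at $F$, where the crossing
$\sigma_1^{-1}$ touches $h$ in the diagram of $B$ and touches $h'$ in that
of $B'$. Sliding a meridian along the overstrand of this crossing shows
that the axis of $B$ is represented by a product $\alpha$ of the four
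reflections $r_{f_\infty},r_{f_P},r_{f_Q},r_h$ in some order. The axis of
$B'$ is represented by a similar product $\alpha'$, with $h'$ in place of
$h$. The flype is the identity outside the ball at $F$, so we may use it to
regard both words as loops in the complement of $K$.

The abelianization of $W$ is the $\Z/2$-vector space on the faces. In it,
$\alpha^{\pm1}$ and $\alpha'$ have different images, so they are not
conjugate. Both are loxodromic: any other element is conjugate into the
subgroup generated by the four faces at a vertex, whereas $f_\infty$ and
$f_P$ share no vertex.

Suppose that $B$ and $B'$ are conjugate. Then a diffeomorphism of $S^3$
carries one closure to the other and preserves the axis. Composing with the
inverse of the flype gives a symmetry of $K$, which is isotopic to the
identity. Hence $\alpha^{\pm1}$ and $\alpha'$ become conjugate in
$\pi_1(O)$.

If this happened for arbitrarily large $C$, we would have a sequence as in
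(D2) and elements $\delta_k$ in the image of $\rho_k$ conjugating
$\rho_k(\alpha)^{\pm1}$ to $\rho_k(\alpha')$. The axes and translation
lengths of these two elements converge. After multiplying $\delta_k$ by a
power of $\rho_k(\alpha)$, we may therefore assume that it moves a base
point of $\mathbb{H}^3$ a bounded distance. A subsequence converges, and by
(D2) the limit lies in the image of $\rho$. It conjugates
$\rho(\alpha)^{\pm1}$ to $\rho(\alpha')$, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:generic}. The implications
(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. If (iii) fails, then $K$
has trivial symmetry group by Proposition~\ref{prop:symmetry}, so $B$ and
$B'$ are not conjugate by Proposition~\ref{prop:conjugacy}. By
Proposition~\ref{prop:exchange}, they are not related by conjugations and
exchange moves either, and Theorem~\ref{thm:criterion} shows that (i)
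fails.

For the last assertion, an isotopy as in (iii) must match the two syllables
$\sigma_1^m$. It then matches the syllables of index $2$ in $P$, in order,
with those in $Q$.

\end{document}
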